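\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ff}{{\mathsf f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Lyapunov spectrum of random polymers on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer matrices of a directed polymer on the complete graph with $N$ sites are independent $N\times N$ matrices with i.i.d.\ entries, and the free energy is the first Lyapunov exponent of their product. We determine the other exponents for large $N$. For smooth entries, with no assumption of finite variance or of rotation invariance, the Lyapunov spectrum is asymptotically equal to the spectrum of log-moduli of the eigenvalues of a single factor.

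For entries with a tail of index $\alpha\in(0,2)$, an explicit curve replaces Newman's triangle law. In the stable models of Cohen and Newman and of Comets, Moreno and Ram\'\i rez, this curve gives each of the first $(1-\eps)N$ exponents up to $o(1)$. For infinitely divisible environments we find the limit of each of the first $o(N)$ exponents. The gap below the free energy closes exactly in the frozen phase.
\end{abstract}

\maketitle

\section{Introduction and results}

A product of independent random matrices has an exponential growth rate \cite{FK}, which is the first of a whole spectrum of rates, the Lyapunov exponents \cite{O}. They can rarely be computed, and it is natural to let the dimension grow. For $N\times N$ matrices with i.i.d.\ entries, this programme was started by Cohen and Newman \cite{CN}, who found the first exponent for symmetric stable entries. Newman \cite{N} computed all the exponents for Gaussian entries and discovered that their empirical distribution tends to the triangle law. Isopi and Newman \cite{IN} extended this to entries with a bounded density and a finite fourth moment. See \cite{HJ,Ng} for quantitative results with light tails.

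Comets, Moreno and Ram\'\i rez \cite{CMR} studied such products with positive entries as directed polymers on the complete graph. They solved the model for one-sided stable entries of index $\alpha<1$, and showed that its free energy is $\alpha^{-1}(\log N+\log\log N)+{\rm const}+o(1)$. As in \cite{CN}, the solution uses the fact that the $\ell^\alpha$ norm of one vector performs a multiplicative random walk. It does not reach the other exponents, which involve several vectors at once. These have a meaning for the polymer. The gap between the first two governs how fast the starting point is forgotten, and the sum of the first $k$ is the free energy of $k$ mutually avoiding polymers counted with signs. To our knowledge, no exponent beyond the first was known for heavy tails.

The present paper computes this spectrum. We first prove a general principle: \emph{for large $N$, the Lyapunov exponents are distributed like the logarithms of the moduli of the eigenvalues of one factor.} We then make the answer explicit for heavy tails, and follow it up to the top of the spectrum.

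The principle has precedents in invariant settings. The triangle law is the radial part of the circular law, see \cite{ABK}. Dedieu and Shub \cite{DS} proved an inequality between the two spectra for unitarily invariant ensembles. In operator algebras, where $N\to\infty$ is taken first, there are the results of Kargin \cite{K} on free operators, and the theorem of Haagerup and Schultz \cite{HS} relating the powers of an operator to its Brown measure. Heavy-tailed matrices are neither invariant nor asymptotically free, and Lyapunov exponents require time to go to infinity first. The eigenvalues of one heavy-tailed matrix were studied by Bordenave, Caputo and Chafa\"\i\ \cite{BCC}; see \cite{HL} for a recent variant.

\subsection{The model and its exponents}

Let $\xi=\xi_N$ be a real random variable, whose law may depend on $N$. Let $\X(1),\X(2),\dots$ be independent $N\times N$ matrices with i.i.d.\ entries distributed as $\xi$. We write $\X$ for one of them, and
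$$\Pi(t)=\X(1)\X(2)\cdots\X(t).$$
When $\xi>0$, the entries of $\Pi(t)$ are the point-to-point partition functions of \cite{CMR}. We allow signs.

Denote by $s_1(M)\ge s_2(M)\ge\cdots$ the singular values of a matrix $M$, and by $M^*$ its adjoint. The norm of the $k$-th exterior power, $\|M\|_{(k)}=s_1(M)\cdots s_k(M)$, is submultiplicative. The Lyapunov exponents $\la_1\ge\dots\ge\la_N$ are the almost sure limits of $t^{-1}\log s_k(\Pi(t))$. Their partial sums satisfy
\begin{equation}\label{eq:ell}
\ell_k:=\la_1+\dots+\la_k=\lim_{t\to\infty}\frac{F_k(t)}t=\inf_{t\ge1}\frac{F_k(t)}t,\qquad F_k(t):=\E\log\|\Pi(t)\|_{(k)} .
\end{equation}
The dependence on $N$ is left implicit. The letter $C$ stands for constants that do not depend on $N$, $k$ or $t$.

\subsection{Exponents and eigenvalues}

Let $\varphi_N(u)=\E e^{iu\xi}$. We assume that there are $q,\gamma\in(0,1)$ and $C_0$ such that, for all large $N$,
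\begin{gather}
N\,\E\min(\xi^2,|\xi|^q)\le C_0,\tag{H1}\\
\int_0^\infty|\varphi_N(u)|^m\,u^{\gamma-1}du\le(2N/m)^{C_0}\qquad\text{for }1\le m\le N.\tag{H2}
\end{gather}
The first condition normalizes the rows to have length $O(1)$. The second says that a sum of $m$ entries is spread over a scale at least polynomial in $m/N$. Some smoothness is needed: if $\xi$ has an atom, then $\la_2=-\infty$.

\begin{teo}\label{thm:general}
Assume {\rm (H1)} and {\rm (H2)}. Let $z_1,\dots,z_N$ be the eigenvalues of $\X$, ordered by decreasing modulus. Then
$$\lim_{N\to\infty}\frac1N\sum_{k=1}^N\E\,\big|\la_k-\log|z_k|\,\big|=0 .$$
\end{teo}

Neither spectrum is assumed to converge. The limits in $t$ and $N$ are exchanged by means of the following estimate.

\begin{prop}\label{prop:exchange}
Assume {\rm (H1)} and {\rm (H2)}. For all large $N$, all $k\le N$ and all $t\ge1$,
$$t\,\ell_k\le F_k(t)\le(t+1)\,\ell_k+Ck\log(2N/k)\le t\,\ell_k+CN .$$
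\end{prop}

Both statements are established in Section \ref{sec:general}.

\subsection{Environments with stable tails}

Fix $\alpha\in(0,2)$. Let $S,S'$ be independent positive stable variables of index $\alpha/2$, so that $\E e^{-uS}=\exp(-u^{\alpha/2})$. Define $\Lambda_\alpha:(0,1)\to\R$ through a parameter $w\in(0,\infty)$ by
\begin{equation}\label{eq:curve}
\rho=\E\Big[\frac{wSS'}{1+wSS'}\Big],\qquad
\Lambda_\alpha(\rho)=\frac1\alpha\log\bigg(\Gamma\Big(1-\frac\alpha2\Big)\,\E\Big[\Big(\frac{S}{1+wSS'}\Big)^{\alpha/2}\Big]\bigg).
\end{equation}
Since $\E S^{\alpha/2}=\infty$ and $\E S^{-\alpha/2}<\infty$, this is a continuous decreasing bijection.

\begin{teo}\label{thm:stable}
Let the entries have the law of a variable $\omega$ which does not depend on $N$ and has a bounded density. Suppose that $\P(|\omega|>x)$ is regularly varying of index $-\alpha$, and choose $a_N$ with $N\P(|\omega|>a_N)\to1$.
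\begin{enumerate}
\item If $k/N\to\rho\in(0,1)$, then $\la_k-\log a_N\to\Lambda_\alpha(\rho)$.
\item Suppose moreover that $\P(|\omega|>x)\sim cx^{-\alpha}$, and that either $\alpha<1$ or $\omega$ is symmetric. Then, for every $\eps>0$,
\begin{equation}\label{eq:uniform}
\lim_{N\to\infty}\ \max_{1\le k\le(1-\eps)N}\Big|\la_k-\frac1\alpha\log(cN)-\Lambda_\alpha(k/N)\Big|=0,
\end{equation}
and for every sequence $1\le k=o(N)$,
\begin{equation}\label{eq:top}
\la_k=\frac1\alpha\Big(\log N+\log\log\frac Nk+\log c\Big)+o(1).
\end{equation}
\end{enumerate}
\end{teo}

The proof occupies Section \ref{sec:stable}.

\medskip
\noindent{\bf Comment.} Part (2) covers the solvable polymer of \cite{CMR}, with $c=1/\Gamma(1-\alpha)$, and the symmetric stable matrices of \cite{CN}. For $k=1$, formula \eqref{eq:top} returns the asymptotics derived in \cite[Section 3.2]{CMR} and in \cite{CN}. The term $\log\log N$ found there is thus the end of a curve which describes the spectrum as a whole. In particular $\la_1-\la_k\to0$ whenever $k=N^{o(1)}$, while $\la_1-\la_k\to-\alpha^{-1}\log(1-a)$ for $k=\lfloor N^a\rfloor$, $0<a<1$.

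\subsection{Infinitely divisible environments and freezing}

Up to scaling, a stable entry is the increment of a stable L\'evy process over a time $1/N$. Other L\'evy processes lead to a phase transition. Let $\xi=\tau(1/N)$, where $\tau$ is either a subordinator without drift or a symmetric pure jump L\'evy process. Let $\mu$ be the intensity on $(0,\infty)$ of the moduli of its jumps, and put
$$\kappa(\theta)=\int x^\theta\mu(dx),\qquad
\ff_1=\inf_{0<\theta\le1}\frac{\log\kappa(\theta)}\theta,\qquad
\ff_2=\inf_{0<\theta\le2}\frac{\log\kappa(\theta)}\theta .$$

\begin{teo}\label{thm:freezing}
Suppose that $\kappa(\theta)<\infty$ for some $\theta\in(0,2]$, and that $\int(1-\cos ux)\mu(dx)\ge c\,u^\delta$ for some $c,\delta>0$ and all $u\ge1$.
\begin{enumerate}
\item If $\tau$ is a subordinator, then $\la_1\to\ff_1$, and $\la_k\to\ff_2$ for every sequence $2\le k=o(N)$.
\item If $\tau$ is symmetric, then $\la_k\to\ff_2$ for every sequence $1\le k=o(N)$.
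\end{enumerate}
\end{teo}

We prove this in Section \ref{sec:freezing}.

\medskip
\noindent{\bf Comment.} The number $\ff_1$ is the free energy of the polymer on a tree \cite{DSp}. That polymer is frozen when the infimum of $\theta^{-1}\log\kappa(\theta)$ over $\theta>0$ is reached in $(0,1]$, that is, when $\ff_1=\ff_2$. So the gap $\la_1-\la_2$ closes exactly in the frozen phase. Otherwise the free energy is the only outlier above the rest of the spectrum. Both phases occur for $\mu(dx)=Ax^{-3/2}e^{-x}dx$ as $A$ varies.

The limits of $\la_1$ have the form predicted by Cook and Derrida \cite{CD} for sparse matrices, and proved on trees in \cite{DES}. Sparse matrices violate (H2) and are not covered here. Nor do we obtain individual asymptotics for the last $o(N)$ exponents.

\section{General environments}\label{sec:general}

In this section (H1) and (H2) hold and $N$ is large. The standard inequalities on singular values used below can be found in \cite{Bh}.

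\subsection{Negative moments of determinants}

The next lemma is the only place where smoothness enters. Bounding a product of characteristic functions by their $m$-th powers is a classical device, used for instance in \cite{Ba}.

\begin{lem}\label{lem:det}
Let $X$ be a $k\times k$ submatrix of $\X$. For every deterministic complex matrix $M$,
$$\E\,|\det(X+M)|^{-\gamma}\le(2N/k)^{Ck}.$$
\end{lem}

\begin{proof}
For real $x$ and $\eps>0$,
$$\int_0^\infty e^{-\eps u}\cos(ux)u^{\gamma-1}du=\Gamma(\gamma)\re(\eps-ix)^{-\gamma}\ge\Gamma(\gamma)\cos(\pi\gamma/2)\,(\eps^2+x^2)^{-\gamma/2}.$$
Letting $\eps\downarrow0$, a real variable $\zeta$ with characteristic function $\psi$ satisfies $\E|\zeta|^{-\gamma}\le C\int_0^\infty|\psi(u)|u^{\gamma-1}du$. Take $\zeta=w_0+\sum_{j=1}^mw_j\xi_j$, where the $\xi_j$ are independent copies of $\xi$ and the $w_j$ are real. The inequality of arithmetic and geometric means gives $|\psi(u)|\le\frac1m\sum_j|\varphi_N(w_ju)|^m$. By (H2),
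\begin{equation}\label{eq:linear}
\E|\zeta|^{-\gamma}\le C\,(2N/m)^{C_0}\,\frac1m\sum_{j=1}^m|w_j|^{-\gamma}.
\end{equation}
This remains true for complex $w_j$. Indeed, apply it to $\re(e^{i\vartheta}\zeta)$ and average over $\vartheta$: both sides are multiplied by the same finite constant.

Let $b_k$ be the supremum over $M$ of the expectation in the lemma, with $b_0=1$. Expand the determinant along its last row and condition on the other rows. The $w_j$ are then determinants of the same form and of size $k-1$. So \eqref{eq:linear} gives $b_k\le C(2N/k)^{C_0}b_{k-1}$, and we conclude with $k!\ge(k/e)^k$.
\end{proof}

\begin{lem}\label{lem:two}
For deterministic real matrices $P,Q$ of rank at least $k$, and for $z\in\C$,
\begin{align}
\E\,\|P\X Q\|_{(k)}^{-\gamma}&\le(2N/k)^{Ck}\,\|P\|_{(k)}^{-\gamma}\|Q\|_{(k)}^{-\gamma},\label{eq:glue}\\
\E\,\|(\X-z)^{-1}\|_{(k)}^{\gamma}&\le(2N/k)^{Ck}.\label{eq:inverse}
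\end{align}
\end{lem}

\begin{proof}
The singular value decompositions of $P$ and $Q$ provide $N\times k$ matrices $W,V$ with orthonormal columns such that
$$\|P\X Q\|_{(k)}\ge\|P\|_{(k)}\|Q\|_{(k)}|\det W^*\X V|.$$
By the Cauchy--Binet formula there are sets $I,J$ of $k$ rows with $|\det W_I|,|\det V_J|\ge\binom Nk^{-1/2}$. We can write $W^*\X V=W_I^*(\X_{I,J}+M)V_J$, where $M$ depends only on the entries outside $I\times J$. Lemma \ref{lem:det} and $\binom Nk\le(eN/k)^k$ give \eqref{eq:glue}.

Next, $\|(\X-z)^{-1}\|_{(k)}^\gamma$ is at most the sum of the $\gamma$-th powers of the moduli of the $\binom Nk^2$ minors of size $k$ of $(\X-z)^{-1}$. By Schur's formula, each of these minors is $\pm1/\det(\X_{I,J}+M)$, with $M$ independent of $\X_{I,J}$. The complementary block is a.s.\ invertible by Lemma \ref{lem:det}, and the same lemma gives \eqref{eq:inverse}.
\end{proof}

\subsection{Exchanging the limits}

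For an $n\times n$ matrix $M$ and $\eta,R>0$, set
$$D_\eta(M)=\frac1N\sum_{i\le n}\log\max(s_i(M),\eta),\qquad T_R(M)=\frac1N\sum_{i\le n}\log^+\frac{s_i(M)}R .$$
Note that we divide by $N$ whatever the value of $n$. We have
\begin{equation}\label{eq:Dmax}
ND_\eta(M)=\max_{0\le k\le n}\big\{\log\|M\|_{(k)}+(n-k)\log\eta\big\}.
\end{equation}
Therefore $D_{\eta\eta'}(MM')\le D_\eta(M)+D_{\eta'}(M')$, and the same holds for $T$. From $s_{2i-1}(M+M')\le s_i(M)+s_i(M')$ we get $T_{2R}(M+M')\le2T_R(M)+2T_R(M')$. Finally, for invertible $M$,
\begin{equation}\label{eq:Ddet}
D_\eta(M)=N^{-1}\log|\det M|+T_{1/\eta}(M^{-1}).
\end{equation}

Call a sequence of random matrices $M_N$ \emph{tame} if $\lim_{R\to\infty}\limsup_N\E\,T_R(M_N)=0$. By the inequalities above, sums and products of tame sequences are tame. So are block matrices with a fixed number of tame blocks.

\begin{lem}\label{lem:tame}
The matrices $\X$ and $(\X-z)^{-1}$ are tame, and $\E\,T_1(\X)\le C$.
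\end{lem}

\begin{proof}
Split $\X=X'+X''$, where $X'$ keeps the entries of modulus at most $1$. We have $\sum_is_i(X')^2=\sum_{i,j}|X'_{ij}|^2$ and $\sum_is_i(X'')^q\le\sum_{i,j}|X''_{ij}|^q$. By (H1), both sums have expectation at most $C_0N$. This gives the claims on $\X$. By \eqref{eq:Dmax} and \eqref{eq:inverse},
$$\E\exp\big\{\gamma NT_R((\X-z)^{-1})\big\}\le1+\sum_{k=1}^N\big((2N/k)^CR^{-\gamma}\big)^k\le(N+1)\exp\{CNR^{-\gamma/C}\},$$
and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exchange}]
The first inequality is \eqref{eq:ell}. Put $c_k=Ck\log(2N/k)$. Conditioning on all factors but one, \eqref{eq:glue} and Jensen's inequality give
$$F_k(s+t+1)\ge F_k(s)+F_k(t)-c_k .$$
Hence $F_k(n(t+1)-1)\ge n(F_k(t)-c_k)$. Dividing by $n$ and letting $n\to\infty$ gives the second inequality. The third holds because $\ell_k\le F_k(1)\le N\E\,T_1(\X)\le CN$.
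\end{proof}

In the same way, \eqref{eq:glue} with $P=\Pi(t-1)$ shows that for every deterministic $N\times k$ matrix $V$ of rank $k$,
\begin{equation}\label{eq:frame}
\lim_{t\to\infty}t^{-1}\,\E\log\|\X(t)\cdots\X(1)V\|_{(k)}=\ell_k .
\end{equation}

\begin{lem}\label{lem:conc}
Let $M$ be $\Pi(t)$ or $\X-z$, with $t$ or $z$ fixed. Then
$$\sum_{i\le N}\E\,\big|\log s_i(M)-\E\log s_i(M)\big|=o(N).$$
\end{lem}

\begin{proof}
Let $n(x)=\#\{i:\log s_i(M)>x\}$. Resampling one row of one factor is a perturbation of rank one, so it changes $n(x)$ by at most $1$. By the Efron--Stein inequality, $n(x)$ has variance $O(N)$. For an independent copy $M'$ of $M$,
$$\sum_i|\log s_i(M)-\log s_i(M')|=\int_\R|n(x)-n'(x)|\,dx .$$
The range $|x|\le\log R$ contributes $O(\sqrt N)$ to the expectation. The rest contributes at most $2N\E[T_R(M)+T_R(M^{-1})]$, and both $M$ and $M^{-1}$ are tame.
\end{proof}

For $r>0$ define
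$$L_N(r)=\frac1N\sum_{k\le N}\max(\la_k,\log r)=\frac1N\max_{0\le k\le N}\{\ell_k+(N-k)\log r\}.$$
By Lemma \ref{lem:conc}, $\E D_{r^t}(\Pi(t))=N^{-1}\max_k\{F_k(t)+(N-k)t\log r\}+o(1)$. Proposition \ref{prop:exchange} then gives, for every $t$,
\begin{equation}\label{eq:LD}
\limsup_{N\to\infty}\big|\E D_{r^t}(\Pi(t))-tL_N(r)\big|\le C .
\end{equation}

\subsection{Polymers with periodic time}

Let $\A_t$ be the $tN\times tN$ matrix whose blocks are indexed by the \emph{layers} $s\in\Z/t\Z$, with block $(s-1,s)$ equal to $\X(s)$ for $1\le s\le t$, and all other blocks zero. Thus $\A_1=\X(1)$. For $T\ge1$, let $\hat\xi_T=\xi\one_{|\xi|\le T}-\E[\xi\one_{|\xi|\le T}]$. By (H1), $N\E|\hat\xi_T|^m\le C_0(2T)^m$ for $m\ge2$.

\begin{lem}\label{lem:moments}
Suppose that $N\E\hat\xi_T^{2m}$ converges for all $m\ge1$ and all $T$ in an unbounded set. Then, for all $t$ and $z$, the mean empirical distribution of the singular values of $\A_t-z$ converges. The limit $\sigma_{|z|}$ depends only on $|z|$ and on the limits of these moments. In particular it does not depend on $t$.
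\end{lem}

\begin{proof}
We use the moment method, as in \cite{Z}. Replacing $\xi$ by $\hat\xi_T$ changes $\A_t$ by a matrix of expected rank at most $t+C_0tNT^{-q}$. It therefore changes the mean distribution function of the singular values by at most $N^{-1}+C_0T^{-q}$. So it suffices to treat the entries $\hat\xi_T$.

Expand $(tN)^{-1}\E\tr$ of a word in $\A_t$ and $\A_t^*$ as a sum over closed walks. Since the entries are centered, only walks which use each of their entries at least twice contribute. A shape with $v$ distinct indices and $e$ distinct entries has $v\le e+1$ and contributes $O(N^{v-1-e})$. In the limit only the shapes with $v=e+1$ remain, and these are oriented trees.

A closed walk crosses each edge of a tree equally often in the two directions. So only even moments of $\hat\xi_T$ appear, and the word contains $\A_t$ and $\A_t^*$ equally often. On an oriented tree the layer of one vertex determines all the others, so the shape has $tN^v(1+o(1))$ labellings. Its limiting contribution is thus independent of $t$.

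It follows that the moments of $(\A_t-z)^*(\A_t-z)$ converge to limits depending on $|z|$ and not on $t$. There are at most $(2m)^{2m}$ shapes of a given length $\le2m$, so the $m$-th limit is at most $(C_{T,z}m)^{2m}$. Carleman's criterion applies to the symmetrized law of the singular values.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}

Every subsequence of $N$ has a further subsequence along which Lemma \ref{lem:moments} applies, and we work along such a one. Set
$$U_\eta(r)=\int\log\max(s,\eta)\,\sigma_r(ds),\qquad U(r)=\lim_{\eta\downarrow0}U_\eta(r)=\int\log s\ \sigma_r(ds).$$
Since $\A_t-z$ is tame,
\begin{equation}\label{eq:DU}
\E D_\eta(\A_t-z)\longrightarrow t\,U_\eta(|z|).
\end{equation}

\emph{Step 1: the eigenvalues.} Take $t=1$ in \eqref{eq:DU}. By \eqref{eq:Ddet} and Lemmas \ref{lem:tame} and \ref{lem:conc}, $U(|z|)$ is finite and $N^{-1}\log|\det(\X-z)|\to U(|z|)$ in $L^1$. These variables are bounded in $L^1$ uniformly on the circle $|z|=r$, by Lemmas \ref{lem:det} and \ref{lem:tame}. Averaging over the circle with Jensen's formula,
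\begin{equation}\label{eq:eig}
\frac1N\sum_k\max(\log|z_k|,\log r)\longrightarrow U(r)\qquad\text{in }L^1 .
\end{equation}

\emph{Step 2: $\limsup L_N(r)\le U(r)$.} Let $t\ge2$ and $\eta\le1$. Take a subset $I$ of layer $0$ and a subset $J$ of layer $t$, both of size $k$. Consider the minor of $\A_{t+1}-r$ whose rows are $I$ and the layers $1,\dots,t-1$, and whose columns are these layers and $J$. The block of the layers $1,\dots,t-1$ is triangular with diagonal $-r$, and its Schur complement is $r^{1-t}\Pi(t)_{I,J}$. So the minor has modulus $r^{(t-1)(N-k)}|\det\Pi(t)_{I,J}|$.

This minor omits at most $2N$ rows, and $\max_{I,J}|\det\Pi(t)_{I,J}|\ge2^{-N}\|\Pi(t)\|_{(k)}$. Maximizing over $k$ in \eqref{eq:Dmax},
$$D_\eta(\A_{t+1}-r)\ge D_{r^t}(\Pi(t))-|\log r|-\log2+2\log\eta .$$
By \eqref{eq:LD} and \eqref{eq:DU}, $(t+1)U_\eta(r)\ge t\limsup L_N(r)-C_{r,\eta}$. Let $t\to\infty$ and then $\eta\to0$.

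\emph{Step 3: $\liminf L_N(r)\ge U(r)$.} Eliminating the layers $1,\dots,t-1$ gives
$$\A_t-r=B\,\diag(H,-r,\dots,-r)\,B',\qquad H=r^{1-t}\Pi(t)-r .$$
Here $B$ and $B'$ are products of block triangular matrices with unit diagonal, whose blocks are polynomials in the $\X(s)$. They have determinant $1$ and tame inverses. By \eqref{eq:Ddet}, $\limsup_N\E[D_\eta(B)+D_\eta(B')]\to0$ as $\eta\to0$, for fixed $t$.

We have $s_i(H)\le2r^{1-t}\max(s_i(\Pi(t)),r^t)$. Hence, for $\eta\le r$,
$$D_{\eta^3}(\A_t-r)\le D_\eta(B)+D_\eta(B')+D_{r^t}(\Pi(t))+\log2 .$$
Take expectations, let $N\to\infty$ and then $\eta\to0$. With \eqref{eq:LD} and \eqref{eq:DU} we get $tU(r)\le t\liminf L_N(r)+C$. Now let $t\to\infty$.

\emph{Step 4: conclusion.} Let $\Phi_N$ and $\Phi_N'$ be the empirical distribution functions of the $\la_k$ and of the $\log|z_k|$. The sum in the theorem equals $\E\int|\Phi_N-\Phi'_N|\,dx$. The functions $\Phi_N$ and $\Phi_N'$ are the right derivatives in $x=\log r$ of $L_N(r)$ and of the left side of \eqref{eq:eig}. These two convex functions of $x$ have the same limit. Hence $\E|\Phi_N(x)-\Phi_N'(x)|\to0$ for all but countably many $x$.

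For the tails, $(\log|z_k|)_k$ is majorized by $(\log s_k(\X))_k$, by Weyl's inequality. Likewise $(\la_k)_k$ is majorized by $(\E\log s_k(\X))_k$, by \eqref{eq:ell}. So the range $|x|>\log R$ contributes at most $2\E[T_R(\X)+T_R(\X^{-1})]$, which is small by Lemma \ref{lem:tame}. \qed

\section{Exact solution for stable tails}\label{sec:stable}

\subsection{A fixed point equation}

In this subsection we assume (H1), (H2) and, for some measure $\mu$ on $(0,\infty)$,
\begin{equation}
N\,\E\big[1-e^{-u\xi^2}\big]\longrightarrow\int(1-e^{-ux^2})\,\mu(dx)\qquad\text{for all }u>0.\tag{H3}
\end{equation}
In the Appendix we check these conditions for the environments of Theorems \ref{thm:stable} and \ref{thm:freezing}.

Condition (H3) implies that $N\P(|\xi|\in\cdot)\to\mu$ vaguely, and that $\limsup_NN\E[\xi^2;|\xi|\le\eps]$ vanishes as $\eps\to0$. Hence $\E[\xi\one_{|\xi|\le T}]=o(N^{-1/2})$, and $N\E\hat\xi_T^{2m}\to\int_0^Tx^{2m}\mu(dx)$ whenever $T$ is not an atom of $\mu$. So $\sigma_r$ and $U$ depend only on $\mu$. By Section \ref{sec:proofgeneral}, the empirical distribution of the $\la_k$ converges to the law $\nu$ determined by
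$$\int\max(x,y)\,\nu(dy)=U(e^x).$$

We compute $\nu$ by the cavity method for heavy-tailed matrices \cite{CB,BG}. For stable tails, the equation below is the one obtained in \cite{BCC} for the eigenvalues. We include a derivation since we need a general $\mu$.

\begin{lem}\label{lem:cavity}
For $r,\eta>0$ there is a random variable $X=X_{r,\eta}\ge\eta$ such that, with $X'$ an independent copy,
\begin{equation}\label{eq:rde}
-\log\E e^{-uX}=u\eta+\E\int(1-e^{-ux^2g})\,\mu(dx),\qquad g=\frac X{r^2+XX'},
\end{equation}
for all $u>0$. Moreover, for $x_1<x_2$ and with $r=e^x$,
\begin{equation}\label{eq:nu}
\int_{x_1}^{x_2}\nu\big((x,\infty)\big)\,dx=\lim_{\eta\downarrow0}\int_{x_1}^{x_2}\E\Big[\frac{XX'}{r^2+XX'}\Big]dx .
\end{equation}
\end{lem}

\begin{proof}
Since $\sigma_r$ depends only on $\mu$, we may give the entries independent symmetric signs. Let $M=\X-r$ and
$$G=\begin{pmatrix}\eta&M\\-M^*&\eta\end{pmatrix}^{-1},\qquad g_k=G_{k,k},\qquad h_k=G_{N+k,N+k}.$$
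Then $\|G\|\le1/\eta$ and $g_k,h_k\in(0,1/\eta]$. A tilde will denote the same objects with row and column $1$ removed from $\X$.

A change of rank one in $M$ changes $G$ by at most $4/\eta$ in trace norm. By the Efron--Stein inequality, the empirical distribution of $(g_k)$ concentrates, and it is asymptotically equal to that of $(\tilde g_k)$. By transposition, $(h_k)$ has the same law as $(g_k)$. Along a subsequence, all these empirical distributions therefore converge in probability to the law of one variable $g$.

Apply Schur's formula to the indices $1$ and $N+1$. Terms which contain a product of two distinct entries of row or column $1$ tend to $0$ in probability. Indeed, with probability at least $1-CT^{-q}$ all these entries are at most $T$ in modulus. On that event, averaging over the signs bounds the second moment of these terms by $C_TN^{-2}\,\E\tr\tilde G^*\tilde G=O(1/N)$. Also $\xi_{1,1}\to0$ in probability. So the corresponding $2\times2$ block of $G$ is, up to $o(1)$ in probability,
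$$\begin{pmatrix}X_N'&-r\\ r&X_N\end{pmatrix}^{-1}=\frac1{r^2+X_NX_N'}\begin{pmatrix}X_N&r\\-r&X_N'\end{pmatrix},$$
where $X_N=\eta+\sum_{k\ge2}\xi_{k,1}^2\tilde g_k$ and $X'_N=\eta+\sum_{k\ge2}\xi_{1,k}^2\tilde h_k$. Given $\tilde G$, these two variables are independent. By (H3), the conditional Laplace transform of each converges to the one in \eqref{eq:rde}. Reading off the entry $g_1$ gives \eqref{eq:rde}.

The function $(2N)^{-1}\E\log\det(M^*M+\eta^2)$ of $r$ converges to $\hat U_\eta(r)=\frac12\int\log(s^2+\eta^2)\sigma_r(ds)$. Its derivative is $\E G_{1,N+1}$, and its second derivative is bounded by $\eta^{-2}$. So the derivatives converge, and
$$r\,\hat U_\eta'(r)=\E\Big[\frac{r^2}{r^2+XX'}\Big].$$
Integrate in $x=\log r$ and let $\eta\downarrow0$, so that $\hat U_\eta\downarrow U$. This gives \eqref{eq:nu}.
\end{proof}

\subsection{The bulk of the spectrum}

\begin{proof}[Proof of Theorem \ref{thm:stable}(1)]
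Take $\xi=\omega/a_N$, so that $\mu(dx)=\alpha x^{-1-\alpha}dx$. Write $p=\alpha/2$ and $\Gamma_p=\Gamma(1-p)$. Then $\int(1-e^{-ux^2})\mu(dx)=\Gamma_pu^p$, and \eqref{eq:rde} says that $X$ has the law of $\eta+yS$, with $y^p=\Gamma_p\E g^p>0$. Dividing by $y^p$,
\begin{equation}\label{eq:y}
1=\Gamma_p\,\E\Big[\Big(\frac{\eta/y+S}{r^2+(\eta+yS)(\eta+yS')}\Big)^p\Big].
\end{equation}
Let $\eta\downarrow0$. The bound $g\le1/(yS')$ gives $y^{2p}\le\Gamma_p\E S^{-p}$. Also $y$ stays away from $0$, by Fatou's lemma in \eqref{eq:y} and $\E S^p=\infty$. By dominated convergence, each limit point of $w=y^2/r^2$ satisfies
$$r^\alpha=\Gamma_p\,\E\Big[\Big(\frac S{1+wSS'}\Big)^p\Big].$$
This equation has exactly one solution $w$. By \eqref{eq:nu}, $\nu((\log r,\infty))=\E[wSS'/(1+wSS')]$. In other words, $\nu((\Lambda_\alpha(\rho),\infty))=\rho$ for all $\rho\in(0,1)$. Since $\Lambda_\alpha$ is continuous and strictly decreasing, the quantiles converge.
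\end{proof}

\subsection{The top of the spectrum}

We now work under the assumptions of Theorem \ref{thm:stable}(2), with $\xi=\omega/(cN)^{1/\alpha}$. Thus $\P(|\xi|>y)\le C/(Ny^\alpha)$ for all $y>0$, and $\P(|\xi|>y)\sim1/(Ny^\alpha)$ as $Ny^\alpha\to\infty$. We write
$$\Delta=N/k,\qquad K=\log\Delta .$$
In this subsection $o(1)$ refers to $\Delta\to\infty$, and is uniform in everything else.

We need a substitute for the $\ell^\alpha$ norm which applies to $k$ vectors. For an $N\times k$ matrix $V$ of rank $k$, with rows $v_1,\dots,v_N\in\R^k$, let
$$\Psi(V)=\inf_{G\in GL_k(\R)}\Big\{\frac1\alpha\sum_{i\le N}|Gv_i|^\alpha-\log|\det G|\Big\},$$
where $|\cdot|$ is the Euclidean norm. This is the variational problem behind the Lewis position of Banach space theory \cite{L,SZ}. For $k=1$ it gives $\log\|V\|_\alpha+1/\alpha$.

The infimum is attained, and $\Psi(VG^*)=\Psi(V)+\log|\det G|$. So $\Psi(V)-\log\|V\|_{(k)}$ depends only on the range of $V$. It is bounded by a constant depending on $N$, since for $V$ with orthonormal columns, $\|G\|^\alpha\le\sum_i|Gv_i|^\alpha\le N\|G\|^\alpha$.

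\begin{prop}\label{prop:onestep}
Uniformly in $V$, we have $\E\Psi(\X V)=\Psi(V)+\frac k\alpha\big(\log K+o(1)\big)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:stable}(2), given the proposition]
By \eqref{eq:frame}, $\ell_k=\frac k\alpha(\log\log\Delta+o(1))$. Since $(\ell_{2k}-\ell_k)/k\le\la_k\le\ell_k/k$, we get
$$\la_k=\alpha^{-1}\log\log\Delta+o(1).$$
Undoing the normalization gives \eqref{eq:top}. Taking $k=\lfloor\rho N\rfloor$ and using part (1), we also find that $\Lambda_\alpha(\rho)-\alpha^{-1}\log\log(1/\rho)\to0$ as $\rho\to0$. So the error in \eqref{eq:uniform} is small for $k\le\rho N$ when $\rho$ is small. For $\rho N\le k\le(1-\eps)N$ it tends to $0$ by part (1).
\end{proof}

To prove the proposition we may replace $V$ by $VG^*$, and so assume that the infimum is attained at the identity. Let $e_i=v_i/|v_i|$, ignoring the zero rows. The first order condition reads
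\begin{equation}\label{eq:lewis}
\sum_i|v_i|^\alpha e_ie_i^*=I_k,\qquad\text{so that}\qquad\sum_i|v_i|^\alpha=k,\quad\Psi(V)=k/\alpha .
\end{equation}
The rows $Y_j=\sum_i\xi_{j,i}v_i$ of $\X V$ are i.i.d. Write $Y=\sum_i\xi_iv_i$ for one of them.

\begin{lem}\label{lem:tail}
For all $y>0$, we have $\P(|Y|>y)\le C/(\Delta y^\alpha)$, and the same holds with one term removed from $Y$. For each $\eps>0$ there is $A_\eps$ such that $\P(|Y|>y)\le(1+\eps)/(\Delta y^\alpha)$ whenever $\Delta y^\alpha\ge A_\eps$.
\end{lem}

\begin{proof}
Let $\delta\le1$, and truncate each term of $Y$ at norm $\delta y$. Use Markov's inequality with the first moment if $\alpha<1$, and with the second moment in the symmetric case. With $\beta=1-\alpha$ or $\beta=2-\alpha$ respectively, this gives
$$\P\big(|Y|>y,\ \max_i|\xi_iv_i|\le\delta y\big)\le C\delta^\beta/(\Delta y^\alpha).$$
Taking $\delta=1$ and adding a union bound yields the first claim.

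If $|Y|>y$ and the maximum exceeds $\delta y$, there are two cases. Either one term exceeds $(1-\delta)y$, or one term exceeds $\delta y$ and so does the sum of the others. The first case has probability at most $(1+\delta)(1-\delta)^{-\alpha}/(\Delta y^\alpha)$ when $\Delta y^\alpha$ is large. By independence, the second has probability at most $C\delta^{-2\alpha}(\Delta y^\alpha)^{-2}$. Choose $\delta$ small, and then $A_\eps$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onestep}: upper bound]
Let $u_j=K^{-1/\alpha}Y_j$ and
$$G=\Big(I_k+\sum_{j:|u_j|>1}u_ju_j^*\Big)^{-1/2}.$$
Then $|Gu_j|\le\min(|u_j|,1)$ for all $j$. Testing $\Psi(\X V)$ with $K^{-1/\alpha}G$ and using Hadamard's inequality,
$$\Psi(\X V)\le\frac k\alpha\log K+\frac1\alpha\sum_j\min(|u_j|^\alpha,1)+\frac12\sum_{j:|u_j|>1}\log(1+|u_j|^2).$$
By Lemma \ref{lem:tail}, the last sum has expectation at most $Ck/K=o(k)$. The first has expectation
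$$\frac NK\int_0^K\P(|Y|^\alpha>x)\,dx\le\frac kK\big(A_\eps+(1+\eps)\log(K\Delta)\big)=k\,(1+\eps+o(1)).$$
Since $\Psi(V)=k/\alpha$ and $\eps$ is arbitrary, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onestep}: lower bound]
Let $\Theta(y)=|y|^{\alpha-2}yy^*$ and $\Sigma=\sum_j\Theta(Y_j)$. By concavity of $x^{\alpha/2}$, we have $|Gy|^\alpha\ge\tr(P\,\Theta(y))$ with $P=(G^*G)^{\alpha/2}$. Minimizing $\tr(P\Sigma)-\log\det P$ over positive definite $P$,
\begin{equation}\label{eq:dual}
\Psi(\X V)\ge\Psi(V)+\alpha^{-1}\log\det\Sigma .
\end{equation}
Fix $\eps\in(0,1/4)$, and let $J$ be the number of eigenvalues of $\Sigma$ smaller than $(1-3\eps)K$.

\emph{Step 1: $\E J\le C_\eps k\Delta^{-\eps/4}$ for large $\Delta$.} Let $t_{ji}=|\xi_{j,i}v_i|^\alpha$ and $\chi(x)=x\one\{\Delta^{\eps-1}\le x\le\Delta^{-\eps}\}$. Consider
$$\Sigma_0=\sum_{i,j}\chi(t_{ji})\,e_ie_i^* .$$
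For $x\ge\Delta^{\eps-1}$ we have $Nx/|v_i|^\alpha\ge\Delta^\eps$, so $\P(t_{ji}>x)=(1+o(1))|v_i|^\alpha/(Nx)$. Hence $\E\chi(t_{ji})=(1-2\eps+o(1))K|v_i|^\alpha/N$. By \eqref{eq:lewis}, $\E\Sigma_0\ge(1-\frac52\eps)KI_k$ for large $\Delta$. By independence,
\begin{equation}\label{eq:HS}
\E\tr(\Sigma_0-\E\Sigma_0)^2\le\sum_{i,j}\E\chi(t_{ji})^2\le CkK\Delta^{-\eps}.
\end{equation}

Call the pair $(j,i)$ \emph{clean} if $\chi(t_{ji})>0$, if $t_{ji'}<\Delta^{\eps-1}$ for all $i'\ne i$, and if $|Y_j-\xi_{j,i}v_i|^\alpha\le\Delta^{\eps/2-1}$. The last two conditions are independent of $\xi_{j,i}$. By Lemma \ref{lem:tail} and a union bound, they fail with probability at most $C\Delta^{-\eps/2}$.

Each $j$ belongs to at most one clean pair, so $\Sigma\ge\Sigma_1:=\sum_{(j,i)\text{ clean}}\Theta(Y_j)$. For a clean pair, $|Y_j-\xi_{j,i}v_i|\le\Delta^{-\eps/4}|\xi_{j,i}v_i|$. Hence $\Theta(Y_j)$ differs from $t_{ji}e_ie_i^*$ by at most $C\Delta^{-\eps/4}t_{ji}$ in trace norm. Altogether,
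\begin{equation}\label{eq:trace}
\E\tr|\Sigma_1-\Sigma_0|\le CkK\Delta^{-\eps/4}.
\end{equation}
By Weyl's inequalities, $J$ is at most the total number of eigenvalues of $\Sigma_0-\E\Sigma_0$ and of $\Sigma_1-\Sigma_0$ with modulus at least $\eps K/4$. The claim follows from \eqref{eq:HS} and \eqref{eq:trace}.

\emph{Step 2: the $J$ small eigenvalues.} We have $\Sigma=Z^*Z$, where $Z=\mathcal D\X V$ and $\mathcal D=\diag(|Y_j|^{\alpha/2-1})$. The product of the $J$ smallest singular values is supermultiplicative, so we treat the three factors separately.

For $\mathcal D$, we have $\log\|\mathcal D^{-1}\|_{(J)}\le J\log\Delta+\Xi_1$, with $\Xi_1=\sum_j\log^+(|Y_j|/\Delta)$. By Lemma \ref{lem:tail}, $\E\,\Xi_1\le Ck\Delta^{-\alpha}$.

For $\X$, let $\Xi_2=\max_{1\le j\le N}[\log\|\X^{-1}\|_{(j)}-C'j\log(2N/j)]^+$. If $C'$ is large, \eqref{eq:inverse} gives $\E e^{\gamma\Xi_2}\le2$. By the Cauchy--Schwarz inequality, $\E[\Xi_2;J\ge1]\le C\sqrt{\E J}$.

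For $V$, fix $j\le k$ and put $a=j/(4N)$. The rows with $|v_i|^\alpha\le a$ contribute to the sum in \eqref{eq:lewis} a nonnegative matrix $E$ of trace at most $j/4$. The other rows show that $V^*V\ge a^{2/\alpha-1}(I_k-E)$. Fewer than $j$ eigenvalues of $E$ exceed $1/2$, so the $j$-th smallest eigenvalue of $V^*V$ is at least $\frac12a^{2/\alpha-1}$. Hence the product of the $J$ smallest singular values of $V$ is at least $(2N/J)^{-CJ}$.

Since $\Delta\le N/J$, these three bounds give, for large $\Delta$,
$$\log\det\Sigma\ge k\log\big((1-3\eps)K\big)-CJ\log(2N/J)-2\,\Xi_1-2\,\Xi_2\one_{J\ge1}.$$
By Step 1 and the concavity of $x\log(2N/x)$, the last three terms have expectation $o(k)$. We conclude with \eqref{eq:dual}, since $\eps$ is arbitrary.
\end{proof}

\section{Infinitely divisible environments}\label{sec:freezing}

We turn to Theorem \ref{thm:freezing}. Write $\|v\|_\theta=(\sum_i|v_i|^\theta)^{1/\theta}$.

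\subsection{The edge of the bulk}

\begin{lem}\label{lem:edge}
For every sequence $k=o(N)$, we have $\liminf\la_k\ge\ff_2$.
\end{lem}

\begin{proof}
It suffices to show that $\nu((x,\infty))>0$ for all $x<\ff_2$. By \eqref{eq:nu} and Fatou's lemma, it is enough to exclude that, for some $r<e^{\ff_2}$, the variables $X=X_{r,\eta}$ tend to $0$ in probability along a sequence $\eta\downarrow0$. Suppose that they do.

We have $\int(x/r)^{2s}\mu(dx)>1$ for all $s\in[0,1]$. At $s=0$ this holds because $\mu$ has infinite mass. By compactness of $[0,1]$, there are $r_1>r$ and a restriction $\mu_0$ of $\mu$ to a compact subset of $(0,\infty)$ such that
$$m(s):=\int(x/r_1)^{2s}\mu_0(dx)>1\qquad\text{for all }s\in[0,1].$$

Let $h(u)=\E[1-e^{-u\min(X,1)}]$. This function is positive, increasing and concave, so $h(uw)\ge\min(w,1)h(u)$. Moreover $1-\E e^{-uX}\le h(u)/(1-e^{-u})$, and $h\to0$ locally uniformly as $\eta\to0$. On the event $X'\le r_1^2-r^2$, whose probability tends to $1$, we have $g\ge\min(X,1)/r_1^2$. So \eqref{eq:rde} gives, uniformly for $u$ in compact subsets of $[u_0,\infty)$,
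$$h(u)\ge(1-o(1))(1-e^{-u_0})\int h(ux^2/r_1^2)\,\mu_0(dx).$$
Iterate this $n$ times, from a value of $u$ so large that all the arguments exceed $u_0$. Divide by $h(u)$, let $\eta\to0$, and then let $u_0\to\infty$. We obtain, for all $n$,
\begin{equation}\label{eq:In}
\int\min(1,e^{H_n})\,d\mu_0^{\otimes n}\le1,\qquad H_n=\sum_{i\le n}\log(x_i^2/r_1^2).
\end{equation}

Let $s$ minimize $m$ on $[0,1]$. Take the $x_i$ independent with law $m(s)^{-1}(x/r_1)^{2s}\mu_0(dx)$. The integral in \eqref{eq:In} then equals $m(s)^n\,\E\exp\min\{-sH_n,(1-s)H_n\}$. By the law of large numbers, $H_n/n\to a=m'(s)/m(s)$. Minimality gives $a=0$ if $0<s<1$, $a\ge0$ if $s=0$, and $a\le0$ if $s=1$. In each case $\min\{-sa,(1-s)a\}=0$. So the integral is at least $m(s)^ne^{-o(n)}$, which contradicts \eqref{eq:In}.
\end{proof}

The function $|x|^\theta$ is subadditive for $\theta\le1$. For $\theta\le2$ it is subadditive in expectation over sums of independent symmetric variables. So for $\theta\le1$, and for $\theta\le2$ in the symmetric case,
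$$\E\|\X v\|_\theta^\theta\le N\E|\xi|^\theta\,\|v\|_\theta^\theta\le\kappa(\theta)\|v\|_\theta^\theta .$$
Hence $\la_1\le\ff_1$ always, and $\la_1\le\ff_2$ in the symmetric case. With Lemma \ref{lem:edge}, this proves part (2) of the theorem, and part (1) when $\ff_1=\ff_2$.

\subsection{The first two exponents outside the frozen phase}

It remains to treat a subordinator with $\ff_2<\ff_1$. Then $b:=\kappa(1)=N\E\xi$ is finite, and $\ff_1\le\log b$. Fix $\theta\in(1,2]$ with $\kappa:=\kappa(\theta)<b^\theta$. We will show that
\begin{equation}\label{eq:goal}
\liminf_N\la_1\ge\log b,\qquad\limsup_N\,(\la_1+\la_2)\le\log b+\theta^{-1}\log\kappa .
\end{equation}
The first bound and $\la_1\le\ff_1$ give $\la_1\to\ff_1=\log b$. The second, optimized over $\theta$, then gives $\limsup\la_2\le\ff_2$. Together with Lemma \ref{lem:edge}, this completes the proof of the theorem.

We use two moment inequalities. The first is that of von Bahr and Esseen \cite{BE}: martingale differences satisfy $\E|\sum d_i|^\theta\le2\sum\E|d_i|^\theta$. The second is in the spirit of \cite{KP}. For $y_i\ge0$ we have $(\sum y_i)^\theta\le\sum y_i^\theta+\sum_iy_i(\sum_{j\ne i}y_j)^{\theta-1}$, so for $x_i\ge0$,
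\begin{equation}\label{eq:KP}
\E\Big(\sum_ix_i\xi_i\Big)^\theta\le\E\xi^\theta\sum_ix_i^\theta+\Big(\frac bN\sum_ix_i\Big)^\theta .
\end{equation}
The same argument applied to the jumps of $\tau$ gives $N\E\xi^\theta\le\kappa+b^\theta N^{1-\theta}$.

\emph{Step 1: the first exponent.} Let $v_s=b^{-s}\X(s)\cdots\X(1)\one$, let $W_s$ be the average of its coordinates, and let $m_s$ be the $\theta$-th moment of one coordinate. By \eqref{eq:KP}, $m_{s+1}\le\varrho\,m_s+\E W_s^\theta$ for large $N$, with a constant $\varrho<1$. Given the past, the coordinates of $v_{s+1}$ are i.i.d.\ with mean $W_s$. So $W$ is a martingale, and
$$\E|W_t-1|^\theta\le CN^{1-\theta}\sum_{s\le t}m_s .$$
For large $N$, an induction on $t\le\log^2N$ now gives $\E W_t^\theta\le2$ and
\begin{equation}\label{eq:mt}
m_t\le C,\qquad\P(W_t<1/2)\le CN^{1-\theta}\log^2N .
\end{equation}

Take $t=\lfloor\log^2N\rfloor$, and let $\Pi=\X(t)\cdots\X(1)$, which has the law of $\Pi(t)$. We have $\|\Pi\|\ge b^tW_t$. Iterating \eqref{eq:glue} gives $\E\|\Pi\|^{-\gamma}\le(2N)^{Ct}$, so the negative part of $\log\|\Pi\|$ is $O(t\log N)$ in $L^2$. With \eqref{eq:mt}, this gives $F_1(t)\ge t\log b-C$. By Proposition \ref{prop:exchange}, $\la_1\ge\log b-C/\log N$.

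\emph{Step 2: vectors with zero sum.} Now fix $t\ge2$ and take $N$ large depending on $t$. Write $\Pi=\X(t)\cdots\X(1)=\Pi'\X(1)$. By \eqref{eq:mt}, each row sum and each column sum of a product of $s\le t$ factors has $\theta$-th moment at most $Cb^{\theta s}$. Then \eqref{eq:KP} and induction on $s$ give $N\E\,\Pi(s)_{1,1}^\theta\le\kappa^s+o(1)$.

Let $w$ satisfy $\one^*w=0$. The coordinates of $\X(1)w$ are independent and centered, with $\theta$-th moment at most $C\|w\|_\theta^\theta/N$. Applying the inequality of von Bahr and Esseen conditionally on $\Pi'$,
$$\E\|\Pi w\|_\theta^\theta\le C\kappa^t\|w\|_\theta^\theta,\qquad\E|\one^*\Pi w|^\theta\le Cb^{\theta t}\|w\|_\theta^\theta .$$
Introduce the norm $\|v\|_*=|\one^*v|+(b/\kappa^{1/\theta})^t\|v\|_\theta$. The two bounds give the first inequality in
\begin{equation}\label{eq:star}
\E\|\Pi w\|_*\le C\kappa^{t/\theta}\|w\|_*\quad\text{if }\one^*w=0,\qquad\qquad\E\|\Pi v\|_*\le Cb^t\|v\|_*\quad\text{for all }v .
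\end{equation}
For the second, \eqref{eq:mt} gives $\E\|\Pi\one\|_*\le2Nb^t$ for large $N$. Then write $v=w+\bar v\one$ with $\one^*w=0$, and note that $N|\bar v|\le\|v\|_*$ and $\|w\|_*\le2\|v\|_*$.

\emph{Step 3: areas.} For linearly independent $v,w$, let $\mathcal V(v\wedge w)$ be the minimum of $\|v'\|_*\|w'\|_*$ over all pairs with $v'\wedge w'=\pm v\wedge w$. This is equivalent to the Euclidean area, with constants depending on $N$ and $t$.

Take an optimal pair with $\|v'\|_*=\|w'\|_*$, ordered so that $|\one^*w'|\le|\one^*v'|$. Subtracting from $w'$ a multiple of $v'$ with coefficient in $[-1,1]$, we get $\one^*w'=0$ at the cost of a factor $2$ in its norm. By \eqref{eq:star} and Jensen's inequality,
$$\E\log\mathcal V(\Pi v\wedge\Pi w)\le\log\mathcal V(v\wedge w)+t\log b+\frac t\theta\log\kappa+C .$$
Iterating and using \eqref{eq:frame}, we get $\la_1+\la_2\le\log b+\theta^{-1}\log\kappa+C/t$ for large $N$. Since $t$ is arbitrary, this proves \eqref{eq:goal}. \qed

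\appendix

\section{Checking the hypotheses}

\subsection{Regularly varying tails}

Let $\xi=\omega/a_N$ be as in Theorem \ref{thm:stable}. Karamata's theorem \cite{BGT} gives (H1) for any $q<\min(\alpha,1)$, and (H3) with $\mu(dx)=\alpha x^{-1-\alpha}dx$.

Let $\varphi$ be the characteristic function of $\omega$, and $\omega'$ an independent copy of $\omega$. For $0<v\le v_0$ with $v_0$ small,
$$1-|\varphi(v)|^2=\E[1-\cos v(\omega-\omega')]\ge c_1\P(|\omega'|\le1/v)\,\P(2/v\le|\omega|\le4/v)\ge c_2\P(|\omega|>1/v).$$
By Potter's bounds, $|\varphi(v)|^m\le\exp\{-c_3(a_mv)^{\alpha/2}\}$ for $1/a_m\le v\le v_0$. Since the density is bounded, $\varphi\in L^2$ and $\sup_{v\ge v_0}|\varphi(v)|<1$. For $\gamma<1/2$ we therefore have
$$\int_0^\infty|\varphi(v)|^mv^{\gamma-1}dv\le Ca_m^{-\gamma}+Ce^{-c_4m}\le Ca_m^{-\gamma}.$$
The integral in (H2) is thus at most $C(a_N/a_m)^\gamma\le C(N/m)^{2\gamma/\alpha}$.

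\subsection{L\'evy processes}

Let $\xi=\tau(1/N)$ be as in Theorem \ref{thm:freezing}, and choose $q\in(0,1)$ with $\int_1^\infty x^q\mu(dx)<\infty$. The contribution to $\xi$ of the jumps of modulus at most $1$ has second moment $O(1/N)$. That of the other jumps has $q$-th absolute moment $O(1/N)$. This gives (H1).

Condition (H3) follows by applying the generator of $\tau$ to the function $1-e^{-ux^2}$ at $x=0$. Finally, for $u\ge1$,
$$|\varphi_N(u)|^m=\exp\Big\{-\frac mN\int(1-\cos ux)\mu(dx)\Big\}\le e^{-c\,u^\delta m/N},$$
so the integral in (H2) is at most $C(N/m)^{\gamma/\delta}$.

\end{document}
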